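\documentclass[twocolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Polaronic dressing strengthens bound states of identical impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A molecule placed in a Bose gas is dressed by the bath, and a recent ladder calculation predicts that strong dressing breaks a weakly bound dimer. Here we treat the problem without truncating the bath or neglecting induced interactions. For identical impurities, we prove that the ground-state binding energy in the medium is at least the vacuum binding energy plus the binding energy that the bath alone would induce. This holds for the zero-range dimer, and for clusters of any size bound by a pair potential with non-positive Fourier transform. The mass ratio, the boson-boson interaction, and the strength and sign of the finite-range impurity-boson potential are arbitrary. It follows that such clusters remain bound in every breakup channel, and that the mean square size of a dressed Feshbach dimer never exceeds twice its vacuum value. We also bound the binding energy from above and, for finite-range attractions, the association constant from below at any temperature.
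\end{abstract}

\maketitle

{\it Introduction.-} An impurity in a quantum medium carries a cloud of excitations with it and forms a polaron~\cite{Landau}. In Bose-Einstein condensates (BECs) this quasiparticle has been observed from weak coupling to resonance~\cite{Jorgensen,Hu}, and many theories describe it~\cite{Rath,Review}. Two polarons also interact through the gas and may bind into a bipolaron~\cite{Naidon,Bipolaron}. A spectroscopic signal compatible with such states was reported recently~\cite{Morgen}.

A different question arises when the impurities are already bound by a direct force. Pe\~na Ardila and Camacho-Guardian~\cite{Source} studied it by inserting non-self-consistent T-matrix propagators into the Bethe-Salpeter equation for the pair, leaving out the induced interaction. They found that dressing breaks the dimer when the polaron energy is large compared with the vacuum binding energy. In contrast, an approximate lattice calculation that keeps the induced interaction finds stronger binding over a range of direct interactions~\cite{Ding}. Neither approximation is controlled at strong coupling.

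The available exact results do not decide the matter. Il'in, Shpagina and Lychkovskiy bounded from above the binding energy of two impurities with no direct interaction~\cite{Ilin}. Griesemer, Lieb and Loss proved that the radiation field cannot weaken the binding of one electron to a fixed potential~\cite{GLL}. They averaged a product trial state over translations, as in Ref.~\cite{Lieb}. That argument does not apply to a relative coordinate, because displacing one impurity is not a symmetry. Enhanced binding of several particles is known for strong linear coupling to a free field~\cite{Hiroshima}. If every force in the system had a non-positive Fourier transform, one could use Griffiths-type inequalities~\cite{Ginibre,Miyao}, but this excludes repulsive bosons.

In this Article, we show that direct and induced binding are superadditive in an arbitrary interacting Bose gas. We use a product trial state, as in Refs.~\cite{GLL,Lieb}. The new ingredient is a heat-flow inequality that fixes the sign of the cross term for any number of impurities. As a result, the ground-state branch has no regime in which dressing dissociates the dimer.

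{\it Polaronic dressing of an $n$-body bound state.-} We consider $N$ bosons at $R=(\mathbf R_1,\dots,\mathbf R_N)$ and $n$ impurities at $X=(\mathbf x_1,\dots,\mathbf x_n)$ in a periodic box of side $L$ and volume $\Omega$. With $\hbar=1$,
\begin{gather}
H_n=H_n^0+\sum_{i<j}V(\mathbf x_i-\mathbf x_j),\\
H_n^0=H_b+\sum_{i=1}^n\Big[-\frac{\nabla_i^2}{2m}+U(\mathbf x_i,R)\Big],
\end{gather}
where $H_b=-\nabla_R^2/2m_b+W(R)$. The functions $W$ and $U$ are real, bounded and symmetric in the bosons, and otherwise arbitrary. They include ideal and interacting gases, impurity-boson potentials of any scattering length, and external traps.

We treat two kinds of direct interaction.

(A) Any $n$ and any dimension, with
\begin{equation}
V(\mathbf x)=-\sum_{\mathbf k}v_{\mathbf k}e^{i\mathbf k\cdot\mathbf x},\qquad v_{\mathbf k}=v_{-\mathbf k}\ge0,
\label{V}
\end{equation}
and $\sum_{\mathbf k}v_{\mathbf k}<\infty$. Periodized Gaussian and exponential wells are examples.

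(B) Two impurities in three dimensions with a zero-range interaction of scattering length $a>0$. This is the dimer of Ref.~\cite{Source}.

Let $f(X)>0$ be the ground state of the impurities alone, without $U$, and let $\varepsilon_n$ be its energy. In case (B), with $\mathbf r=\mathbf x_1-\mathbf x_2$,
\begin{equation}
f=\sum_{\boldsymbol\ell\in L\mathbb Z^3}\frac{e^{-\kappa|\mathbf r+\boldsymbol\ell|}}{|\mathbf r+\boldsymbol\ell|},\qquad \varepsilon_2=-\frac{\kappa^2}{m}.
\label{f}
\end{equation}
The boundary condition $f\simeq1/r-1/a$ gives $\kappa=1/a+\sum_{\boldsymbol\ell\ne0}e^{-\kappa\ell}/\ell$. Hence $\kappa>1/a$, and $\kappa\to1/a$ as $L\to\infty$.

Let $E_n$ and $E_n^0$ be the ground-state energies of $H_n$ and $H_n^0$, with $E_0$ that of the bath. The polaron energy is $\omega_P=E_1-E_0$. The total, induced and vacuum binding energies are
\begin{gather}
B_n=n\omega_P-(E_n-E_0),\nonumber\\
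B_n^{\rm ind}=n\omega_P-(E_n^0-E_0),\qquad B_n^{\rm vac}=-\varepsilon_n.
\end{gather}

{\bf Theorem.} {\it In cases (A) and (B), for all $N$, $L$, $m$, $m_b$, $U$ and $W$,
\begin{equation}
B_n\ \ge\ B_n^{\rm vac}+B_n^{\rm ind}.
\label{main}
\end{equation}
Equivalently, $E_n\le E_n^0+\varepsilon_n$.}

Equality holds at $U=0$, and we show below that $B_n^{\rm ind}\ge0$. Since Eq.~\eqref{main} contains no constants, it survives the thermodynamic limit, hard-core limits and zero-range limits whenever the binding energies converge.

The proof rests on a property shared by the vacuum state and the dressed state. We call a function of $X$ a {\it product mixture} if it is an $L^1$ limit of positive linear combinations of products $\rho(\mathbf x_1)\cdots\rho(\mathbf x_n)$, with $\rho\ge0$ bounded. Let $\Psi(X,R)>0$ be the normalized ground state of $H_n^0$, and set
\begin{equation}
g(X)=\int dR\,\Psi(X,R)^2,\qquad h(X)=f(X)^2 .
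\end{equation}

{\bf Lemma 1.} {\it Both $g$ and $h$ are product mixtures.}

The reason is that identical impurities move independently once the imaginary-time history of the bath is fixed. An attraction of type (A) acts as one more bath. The proof is in the End Matter.

{\bf Lemma 2.} {\it Let $g$ and $h$ be product mixtures, with $h$ invariant under a common translation of all $\mathbf x_i$. Put $h_t=e^{t\nabla_X^2}h$. Then $I(t)=\int dX\,g\,h_t$ is non-increasing for $t>0$, that is, $\int dX\,g\,\nabla_X^2h_t\le0$.}

{\it Proof.} The heat kernel is bounded for $t>0$, so $I(t)$ is continuous in both $g$ and $h$ in the $L^1$ norm. The approximants of $h$ still converge to $h$ after averaging over common translations. By linearity it therefore suffices to take
\[
g=\prod_i\rho(\mathbf x_i),\qquad h=\int d\mathbf y\prod_i\sigma(\mathbf x_i-\mathbf y),
\]
with $\rho,\sigma\ge0$. The heat flow acts on each factor separately, so $I(t)=\int d\mathbf y\,u_t(\mathbf y)^n$ with
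\[
u_t(\mathbf y)=\int d\mathbf x\,\rho(\mathbf x)\,(e^{t\nabla^2}\sigma)(\mathbf x-\mathbf y).
\]
The function $u_t$ is non-negative and solves the heat equation. Thus
\[
I'(t)=-n(n-1)\int d\mathbf y\,u_t^{\,n-2}|\nabla u_t|^2\le0.\quad\square
\]

{\it Proof of the theorem.} For a weight $w(X)\ge0$, define
\begin{multline}
Q_w[\Phi]=\int dX\,dR\;w\Big[\frac{|\nabla_X\Phi|^2}{2m}+\frac{|\nabla_R\Phi|^2}{2m_b}\\
+\Big(W+\sum_iU(\mathbf x_i,R)\Big)|\Phi|^2\Big].
\end{multline}
The Schr\"odinger equation for $f$ and an integration by parts give
\begin{equation}
\langle f\Phi|H_n-\varepsilon_n|f\Phi\rangle=Q_h[\Phi].
\label{gsr}
\end{equation}
In case (B), the closure of this form on smooth $\Phi$ is a standard definition of the zero-range Hamiltonian~\cite{Albeverio}.

We take $\Phi=\Psi$. The potentials in $H_n^0$ are bounded, so $\Psi$ is continuously differentiable by elliptic regularity, and $f\Psi$ is an admissible trial state. For smooth $w$, we multiply $H_n^0\Psi=E_n^0\Psi$ by $w\Psi$ and integrate by parts to find
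\begin{equation}
Q_w[\Psi]-E_n^0\int dX\,gw=\frac1{4m}\int dX\,g\,\nabla_X^2w .
\label{identity}
\end{equation}
For $w=h_t$ the right-hand side is non-positive by Lemmas 1 and 2. As $t\to0$, $h_t\to h$ in $L^1$. Since $\Psi$ and its gradient are bounded, we can pass to the limit on the left and obtain $Q_h[\Psi]\le E_n^0\|f\Psi\|^2$. Equation~\eqref{gsr} and the variational principle then give $E_n\le E_n^0+\varepsilon_n$. $\square$

The theorem also excludes partial breakup. In case (A), including $V=0$, the sequence $B_n$ is convex in $n$ (End Matter), with $B_0=B_1=0$. For $V=0$ this gives $B_n^{\rm ind}\ge0$. In general it gives $B_j\le(j-1)B_n/(n-1)$ for $1\le j\le n$. The energy needed to split a dressed cluster into fragments of sizes $j$ and $n-j$ therefore obeys
\begin{equation}
B_n-B_j-B_{n-j}\ \ge\ \frac{B_n}{n-1}\ \ge\ \frac{B_n^{\rm vac}}{n-1}.
\label{breakup}
\end{equation}
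A trimer or larger cluster that is bound in vacuum stays bound in every channel, however strongly it is dressed.

{\it The dressed dimer.-} For the zero-range dimer, the theorem gives
\begin{equation}
B_2\ \ge\ \frac1{ma^2}+B_2^{\rm ind}.
\label{dimer}
\end{equation}
The dimer lies at least its full vacuum binding energy below the two-polaron threshold. It also lies that far below any bipolaron that the bath could form by itself.

Keeping the right-hand side of Eq.~\eqref{identity} gives a further gain. Write $h=\sum_{\mathbf k}h_{\mathbf k}e^{i\mathbf k\cdot\mathbf r}$ and $g_{\mathbf k}=\int dX\,g\,e^{i\mathbf k\cdot\mathbf r}$. Both sets of coefficients are non-negative by Lemma 1. Monotone convergence as $t\to0$ yields
\begin{equation}
B_2-B_2^{\rm vac}-B_2^{\rm ind}\ \ge\ \frac{\sum_{\mathbf k}(k^2/2m)\,g_{\mathbf k}h_{\mathbf k}}{\sum_{\mathbf k}g_{\mathbf k}h_{\mathbf k}} .
\label{gain}
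\end{equation}
In case (B) every $h_{\mathbf k}$ is positive. The gain is then strictly positive unless the bath leaves the distribution of $\mathbf r$ exactly uniform.

The gap below $E_2^0$ also controls the size of the dimer. Let $r$ be the distance between the impurities in the periodic box. In case (B), every eigenstate with energy $E=E_2^0-\gamma^2/m<E_2^0$ satisfies (End Matter)
\begin{equation}
\langle r^2\rangle\le\frac1{\gamma^2},\qquad
\langle\sinh^2\alpha r\rangle\le\frac{\alpha^2}{\gamma^2-\alpha^2}
\label{size}
\end{equation}
for $0<\alpha<\gamma$. By the theorem, the ground state has $\gamma\ge1/a$, so
\begin{equation}
\langle r^2\rangle\le a^2
\end{equation}
at every impurity-boson coupling. At $\gamma=1/a$, both bounds in Eq.~\eqref{size} are exactly twice the free-space values. In particular, the bath cannot lengthen the exponential tail of the dimer.

Excited states are constrained too. Any eigenstate within $\theta/ma^2$ of the ground state, with $0\le\theta<1$, has $\langle r^2\rangle\le a^2/(1-\theta)$. The exact pair spectral function is a sum over eigenstates, so all its weight in this window belongs to bound pairs. Broadening there cannot signal dissociation.

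We can also say when the dimer keeps its vacuum structure. Let $\omega_P^{(n)}$ be the polaron energy of one point-like impurity of mass $nm$ with coupling $nU$, and put $D_n=n\omega_P-\omega_P^{(n)}$. Adapting the partition method of Ref.~\cite{Ilin}, we show in the End Matter that in both cases
\begin{equation}
B_n^{\rm ind}\ \le\ B_n-B_n^{\rm vac}\ \le\ D_n .
\label{sandwich}
\end{equation}
If the bath is suddenly removed, the probability of finding the pair with non-negative internal energy obeys
\begin{equation}
p_{\rm diss}\le\frac{D_2-B_2^{\rm ind}}{B_2^{\rm vac}} .
\label{pdiss}
\end{equation}
Thus $B_2^{\rm vac}\gg D_2$ is a rigorous sufficient condition for the dimer regime of Ref.~\cite{Source}. The mean-field shift cancels in $D_2$, which is of second order in $U$. Outside this regime the bath may reshape the dimer, but Eqs.~\eqref{dimer} and \eqref{size} still hold.

The argument extends to any temperature $1/\beta$ in case (A), provided that also $V\le0$ everywhere. Let $Z_n$ and $Z_n^0$ be the partition functions of $H_n$ and $H_n^0$, with a bosonic bath and distinguishable impurities, such as different spin states with equal couplings. We prove in the End Matter that
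\begin{equation}
\frac{Z_n}{Z_n^0}-1\ \ge\ \frac{\bar h}{\max h}\Big(e^{\beta B_n^{\rm vac}}-1\Big),
\label{thermal}
\end{equation}
where $\bar h$ is the spatial average of $h$. For a pair, the association constant $K=\Omega(Z_2/Z_2^0-1)$ is therefore at least $\Omega_D(e^{\beta B_2^{\rm vac}}-1)$. Here $\Omega_D=\int d\mathbf r\,f^2/\max f^2$ is the volume of the vacuum dimer. The bound does not depend on the bath, which may be condensed or normal.

We now compare with the ladder approximation of Ref.~\cite{Source}. Take $m_b=m$, an impurity-boson scattering length $a_{IB}<0$, and $g_{IB}=4\pi a_{IB}/m$. To first order in the condensate density $n_0$, the ladder pole has binding energy (End Matter)
\begin{equation}
B_2^{\rm lad}=\frac1{ma^2}-2n_0|g_{IB}|\Big\langle\frac{|a_{IB}|s_q}{1+|a_{IB}|s_q}\Big\rangle .
\label{ladder}
\end{equation}
Here $s_q=\sqrt{3q^2/4+a^{-2}}$, and the average is over the momentum distribution of the vacuum dimer. The correction has the sign forbidden by Eq.~\eqref{dimer}, which holds however short the range of $U$ is. The ladder pole thus does not describe the lowest state of the pair, even at low density. The ladder omits boson exchange between the impurities, as well as their rescattering while a boson is excited. Both processes are included in our bounds.

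Our results have limits. First, the sign condition in Eq.~\eqref{V} is necessary for Eq.~\eqref{main} to hold for all $U$ and all strengths of $V$. Suppose $v_{\mathbf k}<0$ for some $\mathbf k\ne0$. Take the external potential $U=\nabla^2\sqrt\rho/(2m\sqrt\rho)$ with $\rho\propto1+\frac12\cos\mathbf k\cdot\mathbf x$, whose ground state is $\sqrt\rho$. For the interaction $\lambda V$, perturbation theory gives
\[
E_2-E_2^0-\varepsilon_2=-\lambda v_{\mathbf k}/8+O(\lambda^2),
\]
which is positive for small $\lambda>0$. Second, the impurities must have equal masses and couplings, so excitons in polar crystals are not covered. Third, we do not bound the residue of the dimer pole, so its spectral line may be faint. Finally, the theorem concerns the ground state. It covers attractive potentials of any depth and truly repulsive potentials. It does not cover the metastable upper branch of an attractive potential, where Ref.~\cite{Source} also finds a loss of the dimer peak.

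{\it Conclusions.-} We have shown that a Bose gas cannot weaken the ground-state binding of identical impurities held together by a zero-range force or by an attraction of type (A). The direct and induced binding energies add up to at most the total, for clusters of any size and at any coupling. On this branch, the crossover proposed in Ref.~\cite{Source} leads from a nearly bare dimer to a more tightly bound dressed one.

Equation~\eqref{dimer} can be tested by ejection spectroscopy~\cite{Morgen}, since the thresholds for ejecting an impurity from a dimer and from a single polaron differ by $B_2$. Equations~\eqref{gain} and \eqref{sandwich} provide benchmarks for quantum Monte Carlo and diagrammatic calculations. The spectral weight of the dimer, the upper branch and fermionic baths remain open.

\section*{End Matter}

{\it Proof of Lemma 1 and of convexity.-} We first take case (A) with finitely many nonzero $v_{\mathbf k}$. Define
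\[
\xi(\mathbf x)=\sum_{\mathbf k}\sqrt{v_{\mathbf k}}\,(A_{\mathbf k}\cos\mathbf k\cdot\mathbf x+A'_{\mathbf k}\sin\mathbf k\cdot\mathbf x),
\]
with independent standard normal coefficients. This real Gaussian field has covariance $-V$, so for $\tau>0$
\begin{equation}
e^{-\tau\sum_{i<j}V(\mathbf x_i-\mathbf x_j)}=\mathbb E\prod_ie^{\sqrt\tau\,\xi(\mathbf x_i)+\tau V(0)/2}.
\label{HS}
\end{equation}
Split $H_n=\mathcal T+\mathcal V$ into kinetic and potential parts. Apply the Trotter product to the constant function,
\[
\Phi_M=(e^{-\tau\mathcal T}e^{-\tau\mathcal V})^M1,\qquad\tau=\beta/M,
\]
and insert Eq.~\eqref{HS} at each step. Let $\eta$ collect the intermediate bath configurations and the $M$ Gaussian fields. For fixed $\eta$, every impurity is acted on by the same sequence of heat kernels and positive multipliers. Hence
\begin{equation}
\Phi_M(X,R)=\int\mu_R(d\eta)\prod_{i=1}^n\psi_\eta(\mathbf x_i),
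\label{mixture}
\end{equation}
where the measure $\mu_R$ and the bounded functions $\psi_\eta$ are positive and independent of $n$. Squaring Eq.~\eqref{mixture} gives a positive integral of products $\prod_i(\psi_\eta\psi_{\eta'})(\mathbf x_i)$. Therefore $\int dR\,\Phi_M^2$ is a product mixture.

As $M\to\infty$, $\Phi_M\to e^{-\beta H_n}1$ in $L^2$. The spectrum is discrete, and the ground state is unique and positive~\cite{ReedSimon}, so it automatically has Bose symmetry. After normalization, $e^{-\beta H_n}1$ converges to it in $L^2$ as $\beta\to\infty$. Convergence of wave functions in $L^2$ implies convergence of their densities in $L^1$. Setting $V=0$ proves the lemma for $g$. Removing the bath and $U$ proves it for $h$.

Equation~\eqref{mixture} also shows that $\int dX\,dR\,\Phi_M$ is the $n$th moment of the positive quantity $\int d\mathbf x\,\psi_\eta$. By H\"older's inequality it is log-convex in $n$, as is familiar for moments in the parabolic Anderson model~\cite{Carmona}. Since
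\[
E_n=-\lim_{\beta\to\infty}\beta^{-1}\ln\langle1|e^{-\beta H_n}|1\rangle,
\]
$E_n$ is concave and $B_n$ is convex.

A general $V$ of type (A) is a uniform limit of finite sums. Energies and ground states converge in this limit, so both statements persist.

In case (B), let $G_s$ be the periodic kernel of $e^{s\nabla^2}$. Then Eq.~\eqref{f} reads $f=4\pi\int_0^\infty ds\,e^{-\kappa^2s}G_s(\mathbf r)$, and
\[
G_s(\mathbf x_1-\mathbf x_2)=\int d\mathbf y\,G_{s/2}(\mathbf x_1-\mathbf y)\,G_{s/2}(\mathbf x_2-\mathbf y).
\]
So $f^2$ is a positive integral of products of the required form. It is integrable because $f\sim1/r$, and hence it is a product mixture. $\square$

{\it Size of the dimer.-} Let $\chi=f\Phi$ be a normalized eigenstate of energy $E$. Let $\varphi(\mathbf r)$ be a real Lipschitz function that vanishes near $\mathbf r=0$. Testing the eigenvalue equation against $\varphi^2\chi$ and using the product rule in Eq.~\eqref{gsr} gives
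\[
\langle\varphi\chi|H_2-E|\varphi\chi\rangle=\frac1m\langle|\nabla\varphi|^2\rangle .
\]
The state $\varphi\chi$ vanishes where the impurities meet, so its energy equals the expectation value of $H_2^0$. Since $H_2^0\ge E_2^0$,
\begin{equation}
\gamma^2\langle\varphi^2\rangle\le\langle|\nabla\varphi|^2\rangle .
\end{equation}
For $\varphi=(r-\delta)_+$ we have $|\nabla\varphi|\le1$. For $\varphi=\sinh[\alpha(r-\delta)_+]$ we have $|\nabla\varphi|^2\le\alpha^2(1+\varphi^2)$. Letting $\delta\to0$ gives Eq.~\eqref{size}.

In free space the distance has probability density $(2/a)e^{-2r/a}$. This gives $\langle r^2\rangle=a^2/2$ and $\langle\sinh^2\alpha r\rangle=\alpha^2/[2(a^{-2}-\alpha^2)]$.

{\it Upper bound on the binding energy.-} Let $\mathbf P=-i\sum_i\nabla_i$. We write $H_n=H_{\rm int}+H'$, where
\[
H'=\frac1n\sum_{i=1}^n\Big[\frac{\mathbf P^2}{2nm}+H_b+nU(\mathbf x_i,R)\Big]
\]
and $H_{\rm int}$ is the internal energy of the cluster in vacuum. Since $\mathbf Pf=0$, Eq.~\eqref{gsr} gives
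\[
\langle f\Phi|H_{\rm int}-\varepsilon_n|f\Phi\rangle=\sum_{i<j}\int\frac{h\,|(\nabla_i-\nabla_j)\Phi|^2}{2nm}\ge0 .
\]
In the coordinates $\mathbf x_i$ and $\mathbf x_j-\mathbf x_i$, $\mathbf P$ is the momentum conjugate to $\mathbf x_i$. Each bracket in $H'$ thus describes one impurity of mass $nm$ with coupling $nU$, and $H'\ge E_0+\omega_P^{(n)}$. In the ground state of $H_n$ it follows that
\[
B_n\le D_n-\langle H_{\rm int}\rangle\le D_n+B_n^{\rm vac}.
\]
Together with the theorem, this proves Eq.~\eqref{sandwich} and shows that $\langle H_{\rm int}-\varepsilon_n\rangle\le D_n-B_n^{\rm ind}$. Markov's inequality for the non-negative operator $H_{\rm int}-\varepsilon_2$ then gives Eq.~\eqref{pdiss}.

{\it Finite temperature.-} Let $g_\beta(X)$ be the diagonal of $e^{-\beta H_n^0}$ after tracing out the bath. The Feynman-Kac formula expresses it as an integral over bath paths $\eta$ that close up to a permutation. Their weights are positive because the bath is bosonic. The integrand is $\prod_ik_\eta(\mathbf x_i,\mathbf x_i)$, where $k_\eta>0$ is the propagator of one impurity along the given bath path. Hence $g_\beta$ is a product mixture.

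In case (A), $\nabla_X^2h$ is continuous. Lemma 2, with $t\to0$ and $t\to\infty$ respectively, gives
\begin{equation}
\int dX\,g_\beta\nabla_X^2h\le0,\qquad S\equiv\int dX\,g_\beta h\ge\bar hZ_n^0 .
\label{two}
\end{equation}
Let $\Psi_j$ be a real orthonormal eigenbasis of $H_n^0$, with energies $e_j$. Equation~\eqref{identity} holds for each $\Psi_j$ with $w=h$. Summing with Boltzmann weights and using Eqs.~\eqref{gsr} and \eqref{two}, we find
\[
\sum_je^{-\beta e_j}\langle f\Psi_j|H_n-e_j|f\Psi_j\rangle\le\varepsilon_nS .
\]
The weights $e^{-\beta e_j}|\langle\chi_l|f\Psi_j\rangle|^2/S$, where $\chi_l$ runs over the eigenstates of $H_n$, sum to one. Jensen's inequality for the exponential of the energy difference therefore gives
\[
{\rm Tr}[h\,e^{-\beta H_n}]=\sum_j\langle f\Psi_j|e^{-\beta H_n}|f\Psi_j\rangle\ge e^{-\beta\varepsilon_n}S .
\]
For $V\le0$, the Feynman-Kac formula shows that $e^{-\beta H_n}-e^{-\beta H_n^0}$ has a non-negative kernel. Thus
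\[
Z_n-Z_n^0\ge\frac{{\rm Tr}[h(e^{-\beta H_n}-e^{-\beta H_n^0})]}{\max h}\ge\frac{(e^{-\beta\varepsilon_n}-1)S}{\max h},
\]
and Eq.~\eqref{two} gives Eq.~\eqref{thermal}.

{\it The ladder at low density.-} We use the equations of Ref.~\cite{Source} with no artificial broadening or cutoff. For equal masses and $\omega<0$, the self-energy is
\[
\Sigma(q,\omega)=\frac{n_0g_{IB}}{1-a_{IB}\sqrt{q^2/4-m\omega}} .
\]
To first order in $n_0$, the pair propagator at zero total momentum and relative momentum $q$ is
\[
\frac1{\omega-q^2/m}+\frac{2\Sigma(q,\omega-q^2/2m)}{(\omega-q^2/m)^2}.
\]
The pole at $\varepsilon_2=-1/ma^2$ therefore moves by
\[
2\langle\Sigma(q,\varepsilon_2-q^2/2m)\rangle=2n_0g_{IB}\langle(1+|a_{IB}|s_q)^{-1}\rangle,
\]
where the average has weight proportional to $(q^2+a^{-2})^{-2}d^3q$. To the same order, the two-polaron threshold moves by $2n_0g_{IB}$. The difference of the two shifts gives Eq.~\eqref{ladder}.

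\end{document}
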